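\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newcommand{\ov}{\overline}
\newcommand{\qed}{\hfill\rule{6pt}{6pt}\par\medskip}

\title{On two theorems of Totik and Yuditskii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2014 Totik and Yuditskii showed that the factor 2 predicted by Widom for
Chebyshev polynomials on a system of arcs and curves is too large as soon as
one component is a closed curve. They also found the correct asymptotics for
real intervals together with symmetric curves. Their arguments rest on the
machinery of Widom's 1969 memoir. This note gives short proofs of both
theorems that use only classical function theory and need less smoothness.
\end{abstract}

\section{Chebyshev numbers for curves and arcs}

The notions from logarithmic potential theory that occur below can all be
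found in \cite{Ransford}.

Throughout, $E=E_1\cup\dots\cup E_p$, where each $E_k$ is a Jordan curve or a
Jordan arc lying outside all the others. The $E_k$ are of class
$C^{1+\alpha}$ for some $0<\alpha<1$: the unit tangent is an
$\alpha$-H\"older function of arc length. We write $E_{\rm arc}$ for the union
of the arcs and $C(E)$ for the logarithmic capacity of $E$. For a positive
continuous weight $\rho$ on $E$ the Chebyshev numbers are
\[
M_{n,\rho}=\min_{P(z)=z^n+\cdots}\ \max_{\zeta\in E}\rho(\zeta)|P(\zeta)|,
\]
and $T_n$ denotes a polynomial attaining the minimum.

Widom \cite{W} compared $M_{n,\rho}$ with an extremal problem in the unbounded
component $\Omega$ of $\ov{\mathbb C}\setminus E$. A multi-valued analytic
function $F$ in $\Omega$ with single-valued modulus acquires a factor
$e^{2\pi i\gamma_k}$ on a positive circuit around $E_k$. The vector
$(\gamma_1,\dots,\gamma_p)$, taken modulo 1, is the \emph{class} of $F$. Set
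\[
\|F\|_\rho=\sup_{\zeta\in E}\ \rho(\zeta)\limsup_{z\to\zeta,\ z\in\Omega}|F(z)|,
\]
\[
\mu(\rho,\Gamma)=\inf\{\|F\|_\rho:\ F\text{ is of class }\Gamma,\ F(\infty)=1\}.
\]
A bounded $|F|$ is majorized by the Poisson integral of its boundary values,
so $\|F\|_\rho$ is also the essential supremum of $\rho|F|$ over the boundary,
both sides of the arcs included. In \cite{TY} only functions with finitely
many zeros compete, and we shall see that this gives the same infimum.
Let $g$ be Green's function of $\Omega$ with pole at infinity, let
$\Phi=\exp(g+i\tilde g)$ be normalized by $\Phi(z)\sim z/C(E)$ at infinity,
and let $\Gamma_n$ be the class of $\Phi^{-n}$. Here and below $\sim$ means
that the quotient tends to 1.

For a system of smooth curves Widom proved
$M_{n,\rho}\sim C(E)^n\mu(\rho,\Gamma_n)$, extending Faber's result
\cite{Faber} for one curve. For a system of real intervals he obtained twice
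this value, and he conjectured that the doubling takes place whenever an arc
is present. For a circular arc this is contradicted by a computation of Thiran
and Detaille \cite{TD}. Totik and Yuditskii \cite{TY} showed that it fails for
every system that contains a curve. To state their results, put
\[
\chi=2\ \text{ on }E_{\rm arc},\qquad \chi=1\ \text{ on }E\setminus E_{\rm arc},
\qquad \rho^*=\chi\rho .
\]

\begin{Th}\label{T1}
For all $E$ and $\rho$ as above,
\begin{equation}\label{upper}
\limsup_{n\to\infty}\frac{M_{n,\rho}}{C(E)^n\mu(\rho^*,\Gamma_n)}\le 1 .
\end{equation}
When some $E_k$ is a curve, the number $\theta=\mu(\chi,0)$, which is
determined by $E$ alone, satisfies
\begin{equation}\label{theta}
\limsup_{n\to\infty}\frac{M_{n,\rho}}{C(E)^n\mu(\rho,\Gamma_n)}\le\theta<2 .
\end{equation}
\end{Th}

\begin{Th}\label{T2}
Suppose that each $E_k$ is a real interval or a Jordan curve invariant under
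complex conjugation. Then $M_{n,\rho}\sim C(E)^n\mu(\rho^*,\Gamma_n)$.
\end{Th}

In \cite{TY} the set is of class $C^{2+}$ and the weight is H\"older
continuous. The proof of Theorem \ref{T1} there takes three things from
\cite{W}: the product representation of the extremal function
\cite[Theorem 5.4]{W}, a modification of that function, uniform in the class,
which removes the zeros near $E$, and the asymptotics of weighted Faber
polynomials on arcs \cite[Lemma 11.2]{W}. For Theorem \ref{T2} one must in
addition locate the zeros of the extremal function, follow its argument along
$E$, and count the zeros of a difference of polynomials.

Sharper results are now available for a single component. Alpan \cite{Alpan}
improved the upper bound on one arc, and Buchecker, Eichinger, Rubin and
Wennman \cite{BERW} found the exact asymptotics on one analytic arc. The latter
paper derives the Faber asymptotics directly for an analytic arc, but quotes
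Widom's lemma for $C^{2+}$ arcs. For one $C^{1+}$ curve see \cite{BEZ}.

The purpose of this note is to prove Theorems \ref{T1} and \ref{T2} without
any result from these papers. No extremal function for $\mu$ is needed, not
even its existence. Instead we dilate one almost extremal function on a circle
domain, after which it can be reflected across the boundary. Adding two Cauchy
formulas, one for the function and one for its reflection, cancels the singular
part of the kernel and gives Theorem \ref{T1}. Theorem \ref{T2} then comes from
the maximum principle. In it the weight need not be symmetric.

Several ingredients are borrowed. The trial polynomials are those of Faber and
Widom, and (\ref{faber}) below is the conclusion of Widom's lemma, proved here
for the functions we need. Continuing $\Phi$ across the boundary is the usual
method for analytic curves, see \cite{Faber} and, for several curves,
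\cite{Lahiry}. Formula (\ref{layer}) is a relative of Pommerenke's
representation of Faber polynomials \cite{P1}, which was applied to Chebyshev
polynomials on one curve in \cite{MRW}. Writing a double layer potential as a
sum of two Cauchy integrals is a classical device, used for example in
\cite{CP}. Finally, Section \ref{S3} is a local version of an argument for real
sets, in which $T_n$ is composed with Green's function of an interval and a
normal family is used, see \cite{CSZ} and also \cite{Schief}.

\section{Reflection and Theorem \ref{T1}}\label{S2}

After multiplying $E$ by a positive number we may assume $C(E)=1$.

\paragraph{Passing to circles.}
By Koebe's theorem (see \cite[Chapter 15]{Conway}) there are disjoint closed
discs, bounded by circles $S_k=\{|w-a_k|=r_k\}$, whose complement $D$ is mapped
onto $\Omega$ by a conformal map $z=\psi(w)$ with $\psi(\infty)=\infty$. By
Carath\'eodory's boundary correspondence (see \cite[Chapter 2]{P2}), $\psi$
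extends continuously to $\ov D$ and maps $S_k$ onto $E_k$. A point of a curve
has one preimage, and an inner point of an arc has two, one for each side. We
use nothing else about $\psi$, and we regard functions of $z$ also as functions
of $w$.

For $\gamma\in\mathbb R^p$ with $\sum\gamma_k=0$ let
\[
V_\gamma(w)=\prod_{k=1}^p(w-a_k)^{\gamma_k},\qquad V_\gamma(\infty)=1 .
\]
This function is of class $\gamma$, and it is analytic and zero-free on
$\ov D$. Hence
\begin{equation}\label{mu}
\mu(\rho^*,\gamma)=\inf_h\|V_\gamma h\|_{\rho^*},
\end{equation}
where $h$ runs through the bounded single-valued analytic functions in $D$ with
$h(\infty)=1$. This number is finite, and it is at least $\min\rho^*$ by the
maximum principle. It is continuous in $\gamma$, because
$|V_{\gamma'}/V_\gamma|\to1$ uniformly on $\ov D$ as $\gamma'\to\gamma$.

In (\ref{mu}) it is enough to use functions $h$ that are analytic in a
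neighborhood of $\ov D$. Indeed, Cauchy's formula gives $h=1+h_1+\dots+h_p$,
where $h_j$ is analytic outside $S_j$ and vanishes at infinity. For $t>1$ the
function
\[
h^{[t]}(w)=1+\sum_{j=1}^p h_j\bigl(a_j+t(w-a_j)\bigr)
\]
is analytic on $\ov D$ and equals 1 at infinity. The $h_j$ with $j\ne k$ are
analytic near $S_k$, so uniformly for $w\in S_k$
\[
h^{[t]}(w)=h\bigl(a_k+t(w-a_k)\bigr)+o(1),\qquad t\to1 .
\]
The point on the right lies in $D$ and its distance from $w$ tends to 0. Since
$\rho^*$ and $|V_\gamma|$ are continuous, it follows that
$\limsup_{t\to1}\|V_\gamma h^{[t]}\|_{\rho^*}\le\|V_\gamma h\|_{\rho^*}$.
This works for any positive continuous weight, and $h^{[t]}$ has finitely many
zeros in $D$, which justifies the remark after the definition of $\mu$.

As $\Phi$ is single-valued near infinity, the entries of $\Gamma_n$ add up to
an integer. So $\Gamma_n$ has a representative $\gamma(n)$ with sum 0 whose
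first $p-1$ entries lie in $[0,1)$. These vectors are bounded. By the
continuity of (\ref{mu}), to obtain (\ref{upper}) it suffices to let $n$ run
through a subsequence along which $\gamma(n)\to\gamma$, and to prove that
\begin{equation}\label{goal}
\limsup M_{n,\rho}\le\|V_\gamma h\|_{\rho^*}
\end{equation}
for each fixed $h$ that is analytic on $\ov D$ and has $h(\infty)=1$.

\paragraph{The trial polynomials.}
The function
\[
f_n=hV_{\gamma(n)}\Phi^n
\]
is single-valued in $\Omega$ and has an expansion $z^n+\cdots$ at infinity. Let
$Q_n$ be the polynomial part of this expansion.

Orient the curves of $E$ counterclockwise and the arcs arbitrarily. For a
function $u$ defined in $\Omega$ near $E$, let $u_+$ and $u_-$ be its boundary
values from the right and from the left, with the convention that $u_-=0$ on
the curves. We shall prove that
\begin{equation}\label{faber}
Q_n=f_{n,+}+f_{n,-}+o(1)
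\end{equation}
uniformly on $E$ minus the endpoints of the arcs. The right side has one
boundary value on the curves and two on the arcs, and $|\Phi|=1$ on $E$. Hence
(\ref{faber}) yields
\[
M_{n,\rho}\le\max_E\rho|Q_n|\le\|V_{\gamma(n)}h\|_{\rho^*}+o(1)
=\|V_\gamma h\|_{\rho^*}+o(1),
\]
which is (\ref{goal}).

For $w$ near $S_k$ let $\hat w$ be its mirror image in $S_k$. Since $g$
vanishes on the circles, it extends harmonically across them by
$g(\hat w)=-g(w)$. Thus all the $f_n$ continue analytically to fixed annuli
around the circles, and there $|f_n|\le Ke^{ng}$ with $K$ independent of $n$.
Put $\hat f_n(w)=\ov{f_n(\hat w)}$. This function is analytic in the same
annuli, and
\begin{equation}\label{refl}
\hat f_n=\ov{f_n}\ \text{ on the circles},\qquad |\hat f_n|\le Ke^{-ng}.
\end{equation}

Now return to the $z$-plane. Fix $\lambda>1$ close to 1, and let $L$ be the
image under $\psi$ of the positively oriented circles $|w-a_k|=\lambda r_k$.
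Both $u=f_n$ and $u=\hat f_n$ are analytic between $L$ and $E$, and continuous
up to $E$ from each side that faces $\Omega$. If $z\in E$ is not an endpoint,
then
\begin{equation}\label{cauchy}
\frac1{2\pi i}\int_L\frac{u(\zeta)\,d\zeta}{\zeta-z}
=\frac{u_+(z)+u_-(z)}2
+\frac1{2\pi i}\,{\rm p.v.}\!\int_E\frac{u_+(\zeta)-u_-(\zeta)}{\zeta-z}\,d\zeta .
\end{equation}
To see this, apply Cauchy's theorem between $L$ and $E$ with a small disc about
$z$ removed, and let the disc shrink. The part of its boundary that lies in
$\Omega$ consists of one or two arcs with angle tending to $\pi$, and in the
limit each contributes half of the corresponding boundary value.

For $u=f_n$ the left side of (\ref{cauchy}) is $Q_n(z)$, because $f_n-Q_n$ is
analytic outside $L$ and vanishes at infinity. For $u=\hat f_n$ it tends to 0
uniformly in $z$, by (\ref{refl}) and because $g>0$ on $L$. Add the complex
conjugate of the second identity to the first. With $J_n=f_{n,+}-f_{n,-}$ the
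result is
\begin{equation}\label{layer}
Q_n(z)=f_{n,+}(z)+f_{n,-}(z)+\frac1\pi\int_EJ_nk_z\,ds+o(1),
\qquad k_z(\zeta)={\rm Im}\,\frac{\tau(\zeta)}{\zeta-z},
\end{equation}
where $s$ is arc length and $\tau=d\zeta/ds$ is the unit tangent.

It remains to show that the integral tends to 0 uniformly in $z$. If
$\zeta=\zeta(s)$ is close to $z=\zeta(s_0)$, then
\[
\zeta-z=(s-s_0)\,\tau(\zeta)\bigl(1+O(|s-s_0|^\alpha)\bigr),
\quad\text{so}\quad k_z(\zeta)=O(|s-s_0|^{\alpha-1})
\]
uniformly in $z$. For $\zeta\ne z$ the kernel is jointly continuous. Therefore
$z\mapsto k_z$ is a continuous map of $E$ into $L^1(ds)$, and its range is
compact. The $J_n$ are uniformly bounded, so it is enough to check that
$\int_EJ_nk\,ds\to0$ for each $k$ in a dense subset of $L^1(ds)$.

Take $k=\ov{R\tau}$, where $R$ is a rational function without poles on $E$.
These $k$ are dense by the Hartogs--Rosenthal theorem: on a compact set of area
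zero every continuous function is a uniform limit of rational functions with
poles off the set (see \cite[Section II.8]{Gamelin}). Let $L'$ be a contour
like $L$, so close to $E$ that $R$ has no pole on $L'$ or between $L'$ and $E$.
By Cauchy's theorem and (\ref{refl}),
\[
\ov{\int_EJ_nk\,ds}=\int_E(\hat f_{n,+}-\hat f_{n,-})R\,d\zeta
=\int_{L'}\hat f_nR\,d\zeta\to0 .
\]
This proves (\ref{faber}), and with it (\ref{upper}).

\paragraph{The constant $\theta$.}
For single-valued $q$ we have $\|qF\|_{\rho^*}\le\|q\|_\chi\|F\|_\rho$, and $qF$
has the same class as $F$. Hence
$\mu(\rho^*,\Gamma_n)\le\theta\mu(\rho,\Gamma_n)$, and the first inequality in
(\ref{theta}) follows from (\ref{upper}).

For the second, pick a point $a$ inside one of the curves. The set
$E_{\rm arc}\cup\{\infty\}$ does not separate the sphere. So by Runge's theorem
there is a polynomial $R_0$ in $1/(z-a)$ with $|R_0-1|\le1/4$ on $E_{\rm arc}$
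and $|R_0(\infty)|\le1/4$. Put
\[
R=R_0-R_0(\infty),\qquad \delta=\frac1{1+\max_E|R|},\qquad q=1-\delta R .
\]
Then $q$ is analytic in $\Omega$ and $q(\infty)=1$. On the arcs
$|q|\le1-\delta+\delta|1-R|\le1-\delta/2$, while on the curves
$|q|\le1+\delta\max_E|R|=2-\delta$. Thus
$\theta\le\|q\|_\chi\le2-\delta$.\qed

\section{The maximum principle and Theorem \ref{T2}}\label{S3}

Now let $E$ be as in Theorem \ref{T2}, again with $C(E)=1$. In view of
(\ref{upper}) and the continuity of (\ref{mu}), we need only consider a
subsequence along which $\gamma(n)\to\gamma$ and $M_{n,\rho}\to m<\infty$, and
show that
\begin{equation}\label{lower}
\mu(\rho^*,\gamma)\le m .
\end{equation}

We first pass to the symmetric weight
$\sigma(\zeta)=\bigl(\rho(\zeta)\rho(\bar\zeta)\bigr)^{1/2}$. If $\sigma=\rho$,
which is always so when there are no curves, put $H=1$. Otherwise let $u$ solve
the Dirichlet problem in $\Omega'=\Omega\cup E_{\rm arc}$ with boundary values
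$\log(\rho/\sigma)$ on the curves. These values are odd under conjugation, so
$u(\bar z)=-u(z)$. Hence $u$ vanishes at infinity and on the intervals. Its flux
around each curve equals its own negative, since the curve is symmetric, and so
is zero. Therefore $H=\exp(u+i\tilde u)$ is single-valued in $\Omega'$, and we
may take $H(\infty)=1$. In either case $\sigma|H|=\rho$ on all of $E$.

The functions
\[
P_n(z)=\frac12\Bigl(H(z)T_n(z)+\ov{H(\bar z)T_n(\bar z)}\Bigr)=z^n+\cdots
\]
are analytic in $\Omega'\setminus\{\infty\}$ and real on the intervals, and
$\|P_n\|_\sigma\le M_{n,\rho}$. By the maximum principle $|P_n|\le Ke^{ng}$ in
$\Omega$, with $K$ independent of $n$. So the single-valued functions
$P_n/(V_{\gamma(n)}\Phi^n)$ are uniformly bounded, and by Montel's theorem we
may assume that they converge locally uniformly in $\Omega$ to some $h$. Then
$F=V_\gamma h$ is of class $\gamma$, $F(\infty)=1$, and
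\begin{equation}\label{limit}
|F|=\lim|P_n|e^{-ng}\qquad\text{in }\Omega\setminus\{\infty\}.
\end{equation}
We claim that $\|F\|_{\chi\sigma}\le m$. This gives (\ref{lower}), since $F/H$
is of class $\gamma$, equals 1 at infinity, and has
$\|F/H\|_{\rho^*}=\|F\|_{\chi\sigma}$.

Fix $\zeta_0\in E$ and a number $b>m/\sigma(\zeta_0)$. Let $I$ be the closed
unit disc if $\zeta_0$ lies on a curve, and let $I=[-1,1]$ if it lies on an
interval. There is a neighborhood $W$ of $\zeta_0$ in $E$ such that, for all
large $n$, every limiting value of $P_n/b$ at a point of $W$ belongs to $I$.
Let $G$ be Green's function of the complement of $I$ with pole at infinity,
extended by 0 to $I$. It is continuous and subharmonic in the plane, and
\begin{equation}\label{two}
\chi(\zeta_0)|\xi|\le e^{G(\xi)}+1,\qquad \xi\in\mathbb C .
\end{equation}
For the disc this is clear from $G=\log^+|\xi|$. For the interval write
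$2\xi=\eta+1/\eta$ with $|\eta|=e^{G(\xi)}\ge1$.

The function $G(P_n/b)-ng$ is subharmonic in $\Omega\setminus\{\infty\}$ and
bounded near infinity. For large $n$ its upper limits are at most 0 on $W$, and
at most $B=\max_{|\xi|\le K/b}G(\xi)$ on the rest of $E$. Let $v$ solve the
Dirichlet problem in $\Omega$ for continuous nonnegative boundary values that
vanish at $\zeta_0$ and equal $B$ on $E\setminus W$. The maximum principle gives
$G(P_n/b)\le ng+v$, so by (\ref{two})
\[
\chi(\zeta_0)|P_n|e^{-ng}\le b\,(e^{v}+e^{-ng})
\qquad\text{in }\Omega\setminus\{\infty\}.
\]
Here $g>0$, and $v$ does not depend on $n$. Letting $n\to\infty$, we get
$\chi(\zeta_0)|F|\le be^v$ from (\ref{limit}). Finally let $z\to\zeta_0$, and
then $b\to m/\sigma(\zeta_0)$:
\[
\chi(\zeta_0)\sigma(\zeta_0)\limsup_{z\to\zeta_0}|F(z)|\le m .
\]
This is the claim, and Theorem \ref{T2} follows.\qed

\end{document}
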